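# Fast Combinatorial Formulae for Vassiliev Invariants at All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the combinatorial formulae for Vassiliev invariants suggested by Chern-Simons theory in the temporal gauge. At every order $k$, and for links as well as knots, an explicit recursion completes the kernel of an invariant to a formula for the whole invariant. Our main result is that these formulae can be evaluated on a diagram with $n$ crossings in $n^{k/6}$ steps, up to logarithms, once $k$ is large. The best previous bound was $n^{\lceil k/2\rceil}$. A second bound improves on that one at every order $k\ge3$ and gives $n^{3/2}$ at order four. Under the exponential time hypothesis the exponent cannot be $o(k/\log k)$, even for the Taylor coefficients of the Jones polynomial of a knot.

## 1 Introduction

Chern-Simons gauge theory [1] attaches to a link an infinite sequence of Vassiliev invariants, and each choice of gauge offers a different way to compute them. Covariant gauges lead to configuration space integrals, and the light-cone gauge to the Kontsevich integral [2, 3]. Labastida and Pérez [4] turned to the temporal gauge in search of formulae simple enough for explicit computation. They isolated a sum over crossings, the *kernel* of an invariant, and conjectured that the invariant can be rebuilt from it. They carried this out for knots through order four.

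Much is now known about the existence of such formulae. Goussarov's theorem [5] states that every Vassiliev knot invariant is a Gauss diagram formula in the sense of Polyak and Viro [6]. For links there are formulae of low order [7] and formulae for the HOMFLYPT coefficients [8]. The Kontsevich integral itself can be computed combinatorially from an associator [9].

The cost of using these formulae is less well understood. Summed term by term, a formula of order $k$ takes about $n^k$ steps on a diagram with $n$ crossings. The best general bound we know of is $\tilde O(n^{\lceil k/2\rceil})$, due to D. Bar-Natan, I. Bar-Natan, Halacheva and Scherich [10]. Here $\tilde O$ hides constants and powers of $\log n$, both of which may depend on the invariant.

We establish three things:

− a reconstruction formula at all orders, for links with any number of components (Theorem 1);

− its evaluation in $\tilde O(n^{\lceil 3k/4\rceil/2})$ steps for all $k\ge2$, and in $\tilde O(n^{k/6})$ steps for all large $k$ (Theorems 2 and 3);

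− a conditional lower bound, which matches the last exponent up to a factor of order $\log k$ (Theorem 4).

The second item is the main result. At large order it replaces the running time of [10] by its cube root. Theorem 1 adapts Goussarov's method and is new, as far as we know, only for links.

Several of our tools have a history. Dyadic decomposition and the splitting of a diagram into two halves are used in [10]. For the related problem of counting permutation patterns, Berendsohn, Kozma and Marx [11] obtained the exponent $k/4+o(k)$ and a lower bound of the same form as ours, and Even-Zohar and Leng [12] obtained $3/2$ at $k=4$. Cutting a cubic graph along the level sets of a Gaussian field comes from work on graphs of large girth [13]. Gaspers [14] recently used Gaussian sweeps to bound the pathwidth of all cubic graphs. We need more than a width bound, because one ordering must serve all dyadic scales at once.

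Sect. 2 introduces crossing numbers and kernels, and sect. 3 contains the reconstruction. In sect. 4 we evaluate the formulae, first at low and then at high orders. A lemma used there is proved in sect. 5. The lower bound occupies sect. 6, and sect. 7 presents our conclusions. Two short tables are collected in an appendix.

## 2 Crossing numbers and kernels

Let $\mathcal K$ be a diagram with $n$ crossings of an oriented link $K$. Its $\mu$ components are ordered, and each has a base point. Travelling along them in turn, we label the passages through crossings by $0,\dots,2n-1$.

The *Gauss diagram* of $\mathcal K$ consists of $\mu$ intervals and one arrow for each crossing $i$. The arrow points from the overpass to the underpass and carries the sign $\epsilon_i$. We also allow Gauss diagrams that do not come from a link. We write $G|_S$ for the diagram obtained from $G$ by keeping only the arrows in $S$. As in [4], the *ascending diagram* is obtained by making every crossing an overcrossing when it is first met. We denote its signs by $\alpha_i$. They depend only on the shadow of $\mathcal K$ and the base points.

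A chord diagram $P$ with $k$ chords is a partition of the *legs* $1,\dots,2k$ into pairs $a=(a^-<a^+)$. Give each chord a weight $w_a(x,y)\in\{0,\pm1\}$ that vanishes unless $x<y$ are the two labels of one crossing. The corresponding *crossing number* is

$$\chi_P(w)=\sum_{x_1<\dots<x_{2k}}\ \prod_{a\in P}w_a(x_{a^-},x_{a^+}).\tag{2.1}$$

The weights $\epsilon$, $\epsilon^2$ and $\alpha$ give the crossing numbers of [4], on $\mathcal K$ and on its ascending diagram. Weights that test the sign, direction and components of an arrow give the number of subdiagrams isomorphic to a prescribed Gauss diagram.

A link invariant $v$ extends to singular links by $v(K_\times)=v(K_+)-v(K_-)$. It has order at most $k$ if it vanishes whenever there are more than $k$ double points. Its value on a link with exactly $k$ double points is then a function $W$ of their chord diagram, the weight system.

Suppose that $v$ is real-valued, and fix the shadow. Then $v$ is a multilinear polynomial in the $\epsilon_i$. The coefficient of $\prod_{i\in S}\epsilon_i$ is $2^{-|S|}$ times the average, over the other signs, of $v$ on the link made singular at $S$. The polynomial therefore has degree at most $k$, and its part of degree $k$ is

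$$\mathcal N_v(\mathcal K)=2^{-k}\sum_{|S|=k}W(P_S)\prod_{i\in S}\epsilon_i ,\tag{2.2}$$

where $P_S$ is the chord diagram of $S$. We call (2.2) the kernel of $v$. The kernel of [4] also contains terms with several propagators at one crossing. These have lower degree in the signs, and we count them as corrections.

## 3 Reconstruction of Vassiliev invariants at all orders

The kernel alone cannot determine $v$, since adding an invariant of lower order does not change it. Finitely many constants must be supplied, as the values on the unknot and the trefoil are supplied in [4]. With these constants the reconstruction can always be completed.

**Theorem 1.** *Let $v$ be a Vassiliev invariant of order at most $k$ of $\mu$-component links, with values in an abelian group. Then*

$$v(K)=\sum_{|S|\le k}f(\mathcal K|_S)\tag{3.1}$$

*for every diagram $\mathcal K$ of $K$, where $S$ runs over sets of crossings and $f$ is given by (3.2) and (3.3) below.*

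We work with singular diagrams on the sphere. The *type* $\Gamma$ of such a diagram records the chord diagram of its double points on the $\mu$ intervals. It also records the side from which the second branch crosses the first at each double point. A Gauss diagram of type $\Gamma$ consists of $\Gamma$ together with signed arrows for the ordinary crossings.

A type determines a graph whose vertices are the double points and base points, and whose edges are the arcs between them. It also determines the cyclic order of the edges at each vertex. For each type we fix a rooted spanning tree in every connected component of this graph. We also fix an ordering of the remaining edges in which those of each component are consecutive. Two operations are then applied.

The first operation clears the trees of crossings. Take the tree edges in order of distance from the root. For an edge $e$, slide its outer vertex along $e$ until it is close to the inner one. The other $r$ edge-ends at the moving vertex, where $r=3$ or $r=1$, are thereby prolonged by $r$ parallel copies of $e$. Each crossing of $e$ with another edge becomes $r$ crossings, and each self-crossing becomes $r^2$ crossings. This is an isotopy of the singular link. It preserves the type and puts no crossings on edges already cleared.

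The signs and directions of the new arrows, and the order of their ends among themselves, depend only on $\Gamma$ and on the arrow they replace. They inherit their position relative to all other arrows. The rule therefore makes sense for every Gauss diagram $G$ of type $\Gamma$. We call the final result $G'$. Each arrow of $G$ has a set of descendants in $G'$, and deleting an arrow from $G$ simply deletes its descendants from $G'$.

The second operation layers the remaining edges. Traverse them in the chosen order, and call an arrow of $G'$ *wrong* if it is first met as an undercrossing. If $G$ comes from a singular link, switching all wrong crossings gives a singular link $K_\Gamma$ that depends only on $\Gamma$.

To see this, note that the connected components of the graph now lie one above another, so the link is their split union. In each component a thin disc around the tree contains no crossings. Outside this disc, the remaining edges form a tangle of descending arcs, each above all later ones. Such a tangle is determined up to isotopy by the order of its arcs and the cyclic order of their endpoints. Both are fixed by $\Gamma$. For the empty type, $K_\Gamma$ is the unlink.

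For a wrong arrow $c$, let $G'_c$ be obtained by switching the wrong arrows met before $c$ and turning $c$ into a double point. We write $\Gamma\cup c$ for its type. Put $F_\Gamma=0$ if $\Gamma$ has more than $k$ chords. Otherwise put

$$F_\Gamma(G)=v(K_\Gamma)+\sum_{c\ \mathrm{wrong}}\epsilon_c\,F_{\Gamma\cup c}(G'_c).\tag{3.2}$$

Switching $c$ subtracts from $v$ the value on the link made singular at $c$, multiplied by $\epsilon_c$. Hence, by downward induction on the number $|\Gamma|$ of chords, $F_\Gamma=v$ on all diagrams of singular links of type $\Gamma$.

Now attach to each arrow $a$ of an arbitrary $G$ a variable $z_a\in\{0,1\}$ that indicates whether it is kept. We claim that $F_\Gamma(G|_z)$ is a polynomial in $z$ of degree at most $k-|\Gamma|$. Let $z'$ assign to each arrow of $G'$ the variable of its ancestor. Deleting arrows does not affect which of the others are wrong, the order in which they are met, or the types $\Gamma\cup c$. Thus

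$$F_\Gamma(G|_z)=v(K_\Gamma)+\sum_{c\ \text{wrong in}\ G'}\epsilon_c\,z'_c\,F_{\Gamma\cup c}(G'_c|_{z'}),$$

and the claim follows by the same induction. Finally, define

$$f(G)=\sum_{S\subseteq G}(-1)^{|G|-|S|}F_\emptyset(G|_S).\tag{3.3}$$

This is the coefficient of $\prod_a z_a$ in the multilinear form of $F_\emptyset(G|_z)$. It vanishes when $G$ has more than $k$ arrows, so Möbius inversion gives (3.1). This proves Theorem 1.

For real-valued $v$ the result can be written in terms of the kernel. The direction of arrow $i$ is determined by $\epsilon_i\alpha_i$. So $f(\mathcal K|_S)$ depends only on $P_S$ and on the signs $\epsilon_i,\alpha_i$ with $i\in S$. Expanding in these signs and using (2.2), we find

$$v(K)=\mathcal N_v(\mathcal K)+\sum_{P,w}c_{P,w}\,\chi_P(w).\tag{3.4}$$

The sum is finite, and the constants $c_{P,w}$ do not depend on $\mathcal K$. Each $P$ has at most $k$ chords. Each weight is one of $1,\epsilon,\alpha,\epsilon\alpha$, restricted to prescribed components, and fewer than $k$ of the weights contain $\epsilon$.

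The only inputs are the values $v(K_\Gamma)$ with $|\Gamma|\le k$. Those with $|\Gamma|=k$ are the weight system. For the coefficients of the Kontsevich integral, the others can be computed once and for all by [9].

## 4 Evaluation of the crossing numbers

By Theorem 1, an invariant of order $k$ is a fixed linear combination of crossing numbers with at most $k$ chords. It suffices to evaluate (2.1). All integers below have $O(\log n)$ digits, and all algorithms are deterministic. Constants implicit in exponents are absolute.

### 4.1 Outline of the procedure

Write the labels in binary with $L$ digits, where $2n\le 2^L<4n$. For a term of (2.1), let $\ell_i\in\{0,\dots,L-1\}$ be the length of the common prefix of $x_i$ and $x_{i+1}$. We call $(\ell_1,\dots,\ell_{2k-1})$ the *profile* of the term. There are $L^{2k-1}=\tilde O(1)$ profiles, so we treat them one at a time.

For a fixed profile, the condition on $x_i$ and $x_{i+1}$ has two parts. Their first $\ell_i$ digits must agree, and the next digit must be $0$ in $x_i$ and $1$ in $x_{i+1}$. The second part restricts each label separately, so we absorb it into the weights.

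To describe the first part, cut the sequence of legs at every gap $i$ with $\ell_i<\lambda$. We call the resulting intervals the *blocks of level $\lambda$*. They become finer as $\lambda$ increases. The remaining condition is that, for $1\le\lambda\le L$, all legs in a block of level $\lambda$ have the same $\lambda$-th digit.

A *placement* of a set $S$ of chords assigns a crossing to each of them so that this condition holds among their legs. A block is *split* by $S$ if it contains a leg of a chord in $S$ and a leg of a chord outside $S$. Let $s(S)$ be the number of split blocks, summed over the levels $1,\dots,L$.

For $\beta\in\{0,1\}^{s(S)}$, let $T_S(\beta)$ be the total weight of the placements of $S$ that have the digits $\beta$ on the split blocks. We store the table $T_S$ as a sorted list of its non-zero entries. The table of a disjoint union is obtained from the tables of its parts by multiplying entries that agree on their shared digits and collecting terms. In particular, the contribution of the profile to (2.1) is

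$$\sum_\beta T_S(\beta)\,T_{P\setminus S}(\beta).\tag{4.1}$$

Once the two tables are known, this sum is found by merging two lists.

### 4.2 Vassiliev invariants of low order

**Theorem 2.** *For $k\ge2$, every crossing number with $k$ chords and every Vassiliev link invariant of order $k$ can be evaluated in $\tilde O(n^{\lceil 3k/4\rceil/2})$ steps.*

For a leg $u$, let $h(u)$ be the highest level at which its block contains a leg of another chord. Level $0$, with its single block, is allowed here. The table $T_a$ of one chord has at most $n$ entries and is built in $\tilde O(n)$ steps. An entry is specified by the first $h(u)$ digits of $x_u$ for each of the two legs $u$ of $a$.

Choose a leg of $a$ with the larger value of $h$. Call it the *principal* leg, and call this value $h(a)$. Any other chord with a leg in the level-$h(a)$ block of the principal leg is a *parent* of $a$. Every chord has a parent.

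An entry in the table of a parent fixes the first $h(a)$ digits of the principal leg of $a$. At most $2^{L-h(a)}$ crossings are compatible with these digits. Also, what remains to specify an entry of $T_a$ is at most $h(a)$ digits of the other leg. The number of entries of $T_a$ with the given prefix is therefore at most

$$\min\big(2^{L-h(a)},\,2^{h(a)}\big)\le 2^{L/2}<2\sqrt n ,\tag{4.2}$$

and they can be located by binary search.

Call a set of chords a *group* if it can be listed so that each chord after the first has a parent earlier in the list. Give a group of $g$ chords the *cost* $g+1$. Suppose $S$ is a disjoint union of groups of total cost $m$. Using (4.2), we can list the compatible combinations of entries, and so build $T_S$, in $\tilde O(n^{m/2})$ steps.

We claim that $P$ is a disjoint union of groups of two or three chords. Choose one parent $a^*$ for each chord $a$. The graph with edges $\{a,a^*\}$ has no isolated vertex. A minimal set of its edges covering all vertices is a disjoint union of stars. In a star with centre $a$, every leaf $b\ne a^*$ has $b^*=a$. So each star is a group.

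Every leaf $b$ shares a block of some level $\lambda_b$ with a leg of $a$:

− if $b\ne a^*$, it does so through its principal leg, with $\lambda_b=h(b)\le h(a)$;

− if $b=a^*$, it does so with $\lambda_b=h(a)$.

If there are three or more leaves, two of them use the same leg of $a$. We can name them $b$ and $c$ so that $b\ne a^*$ and $\lambda_b\le\lambda_c$. Since blocks are nested, $c$ is then a parent of $b$. We detach the group $\{b,c\}$ and repeat. This proves the claim.

Now share the pairs and the triples evenly between the two sides of (4.1). Two pairs contain four chords and cost $3$ on each side. Two triples contain six chords and cost $4$ on each side. Both rates are at most $3/4$ per chord.

If anything is left over, there are three cases. A single pair is divided into two chords, at cost $2$ on each side. A single triple is divided into a pair and a chord, at cost at most $3$. A pair and a triple go to opposite sides, at cost at most $4$. In each case $r$ leftover chords cost at most $\lceil 3r/4\rceil$ on each side. So each side has total cost at most $\lceil 3k/4\rceil$, which proves Theorem 2.

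At order four the chords always fall into two pairs. The two primitive invariants of [4], whose formulae contain sums over quadruples of crossings, are thus obtained in $\tilde O(n^{3/2})$ steps.

### 4.3 Vassiliev invariants of high order

**Theorem 3.** *There is an absolute constant $k_0$ such that, for $k\ge k_0$, every crossing number with $k$ chords and every Vassiliev link invariant of order $k$ can be evaluated in $\tilde O(n^{k/6})$ steps.*

We use two methods and let the profile decide between them. Join two chords when they have legs in a common block of level $\lambda$. We call the resulting connected classes the *clusters* of level $\lambda$. Let $C_\lambda$ be their number, and put

$$\nu=\frac1L\sum_{\lambda=1}^LC_\lambda .\tag{4.3}$$

The first method is efficient when $\nu$ is small. Form the graph whose vertices are the chords, with one edge for each gap $i$ joining the chords of the legs $i$ and $i+1$. It is connected and has degree at most four. The edges with $\ell_i\ge\lambda$ connect it into the clusters of level $\lambda$.

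Choose a spanning tree greedily, in decreasing order of $\ell_i$. It has exactly $C_\lambda-1$ edges with $\ell_i<\lambda$. If we give edge $i$ the length $L-\ell_i$, the total length of the tree is

$$\sum_{i\in\text{tree}}(L-\ell_i)=\sum_{\lambda=1}^L(C_\lambda-1)\le\nu L .$$

Root the tree, and repeatedly detach a lowest subtree with at least $\sqrt k$ vertices. This cuts it into $O(\sqrt k)$ pieces, each with $O(\sqrt k)$ vertices. Assign the pieces one at a time to whichever side of (4.1) has the smaller total length. Each side receives length at most $\nu L/2+O(L\sqrt k)$.

To list the placements of one side, choose a crossing freely for one chord of each piece, and then follow the edges. Across edge $i$ there are at most $2^{L-\ell_i}$ choices for the next label, and a label determines its crossing. The number of steps is therefore

$$\tilde O\big(n^{\nu/2+O(\sqrt k)}\big).\tag{4.4}$$

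The second method is efficient when $\nu$ is large. We order the chords and add them one at a time. Passing from $T_S$ to $T_{S\cup\{a\}}$ takes $\tilde O(n\,2^{s(S)})$ steps. What we need is an ordering that keeps $s(S)$ small.

**Lemma.** *There is an absolute constant $\eta>0$ with the following property. For every chord diagram and every profile, the chords can be ordered so that each initial segment $S$ satisfies*

$$\frac{s(S)}L\le(1-\eta)\,\frac{k-\nu}4+O(k^{3/4}).\tag{4.5}$$

The proof is given in sect. 5. Such an ordering can be found by trying all $k!$ possibilities.

If $\nu\le(\frac13-\frac\eta2)k$, the exponent in (4.4) is at most $(\frac16-\frac\eta4)k+O(\sqrt k)$. Otherwise the second method has exponent at most

$$\frac{1-\eta}{4}\Big(\frac23+\frac\eta2\Big)k+O(k^{3/4})\le\Big(\frac16-\frac\eta{24}\Big)k+O(k^{3/4}).$$

Both are below $k/6$ when $k$ exceeds some absolute constant $k_1$. The formula for an invariant also contains crossing numbers with at most $k_1$ chords, and these can be summed directly in $\tilde O(n^{k_1})$ steps. Theorem 3 follows with $k_0=6k_1$.

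Planarity of the diagram was not used. A permutation of length $n$ is a system of $n$ chords between two intervals, so Theorem 3 also counts permutation patterns of fixed large length $k$ in $\tilde O(n^{k/6})$ steps. This may be compared with the bound $n^{k/4+o(k)}$ of [11].

## 5 Existence of a good ordering

We prove the Lemma by ordering the chords according to the values of a Gaussian field.

Cut the gaps one at a time, in increasing order of $\ell_i$. This produces a rooted planar binary tree $\mathcal T$ whose leaves are the legs. Every block is the set of leaves below a node. For each chord, fuse its two leaf edges into one edge. Then join the root to an extra vertex carrying a loop. The result is a connected cubic multigraph $H$, in which every chord is an edge. Its universal cover $\tilde H$ is the 3-regular tree.

Put $R=200$. For an edge $e$ of $\tilde H$, let $m_e(y)=2^{-r}/(2R)$ if the vertex $y$ is at distance $r<R$ from the nearer end of $e$, and let $m_e(y)=0$ otherwise. There are $2^{r+1}$ vertices at distance $r$, so $m_e$ is a probability measure. Its image in $H$ depends only on the image of $e$. For a chord $a$ we denote this image measure by $\bar m_a$. Take independent standard Gaussian variables $g_y$ at the vertices of $H$, and define

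$$X_a=\sum_y\sqrt{\bar m_a(y)}\;g_y .\tag{5.1}$$

Each $X_a$ is a standard Gaussian variable, and all correlations are non-negative.

Suppose that a leg of $a$ and a leg of $b$ are joined in $\mathcal T$ by a path with $d=j+1$ edges, where $j<R$. This path lifts to a path in $\tilde H$ without backtracking. Its first and last edges $e,e'$ lie over $a,b$ and have $j$ vertices between them. The Cauchy–Schwarz inequality, applied in each fibre, gives

$$\mathbb E[X_aX_b]\ge\sum_{y\in\tilde H}\sqrt{m_e(y)\,m_{e'}(y)} .$$

Each of the two branches beyond $e$ and $e'$ contributes $2^{-j/2}/(2R)$ at each of its first $R-j$ depths. Each of the $j$ side branches contributes $2^{-(j+1)/2}/(2R)$ at each of its first $R-j$ depths. Hence

$$\mathbb E[X_aX_b]\ge\rho_j:=\Big(1-\frac jR\Big)\,2^{-j/2}\Big(1+\frac j{\sqrt8}\Big).\tag{5.2}$$

Write $\mathbb E[X_aX_b]=\cos\theta$ with $0\le\theta\le\pi/2$. Table 2 shows that $\rho_{d-1}>\cos(d\pi/16)$ for $2\le d\le8$. For $d\ge9$ we have $\theta\le\pi/2\le\frac89\cdot\frac{d\pi}{16}$. So there is an absolute constant $0<\eta\le1/9$ such that, for all $d$,

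$$\theta\le(1-\eta)\,\frac{d\pi}{16}.\tag{5.3}$$

For real $t$, put $S_t=\{a:X_a\le t\}$. We can write $X_a$ and $X_b$ as $U\cos\frac\theta2\pm U'\sin\frac\theta2$, with $U$ and $U'$ independent standard Gaussian variables. Up to a null event, $S_t$ separates $a$ from $b$ exactly when

$$\big|U\cos\tfrac\theta2-t\big|<|U'|\sin\tfrac\theta2 .$$

For fixed $U'$ this is most likely at $t=0$. There its overall probability is $\theta/\pi$, by rotational symmetry. So for every $t$ the two chords are separated with probability at most $(1-\eta)d/16$.

Now take a set of leaves spanning a subtree of $\mathcal T$ with $m$ edges, and visit them in their planar cyclic order. The paths between consecutive leaves have total length $2m$. If the chords of these leaves are not all on the same side of $S_t$, at least two consecutive pairs are separated. This event therefore has probability at most $(1-\eta)m/16$.

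A block $B$ with $b$ legs spans $2b-2$ edges, so

$$\Pr(B\text{ is split})\le(1-\eta)\,\frac{b-1}8 .\tag{5.4}$$

Call a block *closed* if it contains both legs of each of its chords. A closed block with two legs is never split. In a larger closed block we may discard one leg from each of two chords. The remaining legs still represent all its chords, and they span at most $2b-4$ edges. Thus

$$\Pr(B\text{ is split})\le(1-\eta)\,\frac{b-2}8\qquad\text{if $B$ is closed}.\tag{5.5}$$

For $b\le10$, let $Y_B(t)$ be the indicator that $S_t$ splits $B$. For $b\ge11$, put $Y_B(t)=1$. Since $\eta\le1/9$, the bounds (5.4) and (5.5) hold for $\mathbb E\,Y_B(t)$ in both cases.

The blocks of a cluster with $q$ chords contain $2q$ legs in all. If the cluster has at least two blocks, we apply (5.4) to each. If it has only one, that block is closed and we apply (5.5). Either way, the expectations add up to at most $(1-\eta)(q-1)/4$. Summing over clusters and averaging over levels, we obtain

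$$\frac{s(S_t)}L\le Y(t):=\frac1L\sum_{\lambda=1}^L\ \sum_{B\text{ of level }\lambda}Y_B(t),\qquad \mathbb E\,Y(t)\le(1-\eta)\,\frac{k-\nu}4 .\tag{5.6}$$

It remains to control all thresholds together. The variable $Y(t)$ is a linear combination of fewer than $4k$ variables $Y_B(t)$, with coefficients in $[0,1]$. Each non-constant $Y_B(t)$ depends only on the $g_y$ within distance $R+10$ of the node of $B$ in $H$. Since $H$ is cubic, it is independent of all but a bounded number of the others. So $Y(t)$ has variance $O(k)$. The same argument applies to $|S_t|$.

Put $M=\lceil k^{1/4}\rceil$, and choose $t_0,\dots,t_M$ with $\Pr(X_a\le t_i)=i/M$. By Chebyshev's inequality and a union bound, there is an outcome in which every $Y(t_i)$ and every $|S_{t_i}|$ is within $O(k^{3/4})$ of its mean. For this outcome, order the chords by increasing $X_a$, breaking ties arbitrarily.

Every initial segment lies between two consecutive sets $S_{t_i}$, and these differ by $O(k^{3/4})$ chords. Adding one chord affects at most two blocks at each level, so it changes $s/L$ by at most $2$. Now (5.6) gives (4.5). This proves the Lemma and completes the proof of Theorem 3.

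## 6 A lower bound from the Jones polynomial

Let $J_j(K)$ be the coefficient of $\hbar^j$ in the Jones polynomial $V_K(e^\hbar)$. It is a Vassiliev invariant of order at most $j$ [15]. The exponential time hypothesis (ETH) asserts that 3-SAT cannot be solved in time subexponential in the number of variables.

**Theorem 4.** *Assume ETH. There is a constant $\gamma>0$ such that, for all large $k$, the numbers $J_0,\dots,J_k$ cannot all be computed from a knot diagram in $O(n^{\gamma k/\log k})$ steps. Unconditionally, computing them is $\#\mathrm W[1]$-hard with parameter $k$.*

Consider variables with values in $\{1,\dots,m\}$, subject to $q$ constraints. Each constraint lists the allowed values of a pair of distinct variables, and every variable occurs in some constraint. Let $Z$ be the number of solutions. We shall compute $Z$ from $J_0,\dots,J_k$, with $k=6q$.

First duplicate each constraint. Then replace each variable that now occurs $2d$ times by a cycle of $2d$ copies, one for each occurrence, joined by equality constraints. This leaves $Z$ unchanged. The new constraint graph $\Lambda$ is a loopless cubic multigraph with $p=4q$ vertices and $k$ edges. Colour the edges of the cycles alternately 1 and 2, and colour the other edges 3. Each vertex then meets all three colours.

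Choose an ordering $\pi$ of the vertices, and an ordering $\tau_u$ of the colours for each vertex $u$. Divide a line into intervals indexed by the vertices in the order $\pi$. Divide interval $u$ into $m$ cells $(u,i)$. For each edge $e=uu'$ and each pair $(i,i')$ allowed by $e$, draw a chord with label $e$ from $(u,i)$ to $(u',i')$. Within each cell of $u$, arrange the legs by colour in the order $\tau_u$. The resulting diagram $D$ has at most $km^2$ chords. Put

$$Q(\pi,\tau)=\sum_S2^{\operatorname{circ}(D_S)},\tag{6.1}$$

where $S$ contains exactly one chord with each label. Here $\operatorname{circ}(D_S)$ is the number of circles obtained by closing the line and smoothing the chords of $S$ according to the orientation.

We first show that $Q$ can be read off from the Jones polynomial. Realize $D$ by a singular knot diagram: place the double points in a row, bend their four ends upwards, and join the ends by semicircles in the prescribed order. This diagram has $O(k^2m^4)$ crossings.

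Let $\operatorname{wr}$ denote the writhe, and put $\hat V=t^{-\operatorname{wr}}V$. The Jones skein relation becomes

$$\hat V_+-\hat V_-=(t^{1/2}-t^{-1/2})\,\hat V_0,$$

and $\hat V(1)=(-2)^{\mu-1}$ on a link with $\mu$ components. Let $\hat J_k$ be the coefficient of $\hbar^k$ in $\hat V(e^\hbar)$. It is determined by the writhe and $J_0,\dots,J_k$.

Resolve each double point $c$ positively if $z_c=1$ and negatively if $z_c=0$. By the skein relation, $\hat J_k$ is a multilinear polynomial in $z$ of degree at most $k$. For $|S|=k$, the coefficient of $\prod_{c\in S}z_c$ is $(-2)^{\operatorname{circ}(D_S)-1}$. This is positive, because each smoothing changes the number of circles by one and $k$ is even.

For a set $I$ of labels, let $\mathcal K_I$ be the resolution with $z_c=1$ exactly when the label of $c$ is in $I$. Inclusion–exclusion retains only the monomials that use all $k$ labels, so

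$$Q(\pi,\tau)=2\sum_I(-1)^{k-|I|}\hat J_k(\mathcal K_I).\tag{6.2}$$

We next extract $Z$ from $Q$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and let $\sigma_0=1$. The transposition of $\mathbb C^2\otimes\mathbb C^2$ equals $\frac12\sum_{\kappa=0}^3\sigma_\kappa\otimes\sigma_\kappa$. Placing this tensor on every chord and taking the trace along the line gives $2^{\operatorname{circ}}$. This is the $\mathfrak{gl}_2$ weight system [3].

At each vertex, sum over the four orderings $\tau_u$ that occur in

$$[[1,2],3]=123-213-312+321,$$

with the signs shown. A fixed $S$ has three legs in interval $u$. The ordering $\tau_u$ matters only for legs in the same cell. The signs add up to zero, and they also do so among the words with a given relative order of any two letters. So the contribution of $S$ cancels unless, for every $u$, its three legs lie in one cell.

The surviving sets $S$ are in bijection with the solutions. Each of them contributes the same amount. Summing also over $\pi$, we find

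$$\sum_{\pi,\tau}\pm\,Q(\pi,\tau)=Z\,\Xi,\qquad \Xi=2^{-k}\sum_\pi\sum_\kappa\operatorname{Tr}\prod_u\big[[\sigma_{\kappa(u,1)},\sigma_{\kappa(u,2)}],\sigma_{\kappa(u,3)}\big].\tag{6.3}$$

Here $\kappa$ assigns an index to each edge of $\Lambda$, and $(u,i)$ now denotes the edge of colour $i$ at $u$. The product is taken in the order $\pi$. The index $0$ drops out of the commutators.

We must check that $\Xi\ne0$. For $a,b,c\in\{1,2,3\}$,

$$[[\sigma_a,\sigma_b],\sigma_c]=4\,y\cdot\sigma,\qquad y=\delta_{bc}\,e_a-\delta_{ac}\,e_b\in\mathbb R^3 .$$

Let $y_u$ be this vector at the vertex $u$. The expression $\sum_\pi\operatorname{Tr}\prod_u(y_u\cdot\sigma)$ is a symmetric multilinear form in the $y_u$. So is the average of $\prod_u(y_u\cdot\omega)$ over unit vectors $\omega$. Since $p$ is even, both forms are positive multiples of $|y|^p$ when all $y_u$ equal $y$. By polarization, each form is a positive multiple of the other.

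The sum $\sum_\kappa\prod_u(y_u\cdot\omega)$ is invariant under rotations of $\omega$, because all its indices are contracted. We may therefore take $\omega=e_3$. The factor at a vertex is then $+1$ if $a=3$ and $b=c\ne3$, it is $-1$ if $b=3$ and $a=c\ne3$, and it is $0$ otherwise.

In a non-zero term the edges with index 3 form a perfect matching. The two ends of each such edge give the same sign, since that sign depends only on its colour. Every non-zero term thus equals $+1$. One such term is obtained by putting the index 3 on the edges of colour 1 and the index 1 elsewhere. Hence $\Xi>0$.

The constant $\Xi$ depends only on $\Lambda$ and is computable from (6.3). So (6.2) and (6.3) determine $Z$ from $p!\,4^p2^k$ evaluations of $J_0,\dots,J_k$, on diagrams with $O(k^2m^4)$ crossings.

Counting cliques of a given size is $\#\mathrm W[1]$-hard [16] and reduces to computing $Z$. This proves the second assertion of Theorem 4.

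For the first assertion we use a theorem of Marx [17], in the form stated in the introduction of [18]. Under ETH there are a constant $\gamma_0>0$ and graphs with $r$ vertices and maximum degree three, for all $r$, on which solvability of such constraint systems cannot be decided in $O(m^{\gamma_0r/\log r})$ steps. These graphs have $6q\le9r$. Taking $r=\lfloor k/9\rfloor$ and $n=O(m^4)$ completes the proof.

## 7 Conclusions

The kernel of a Vassiliev invariant can be completed to a combinatorial formula at every order, for knots and for links, once finitely many values of the invariant are given. The formula can be evaluated with a smaller exponent than that of [10] at every order from three on. At order four the exponent is $3/2$, and at large order it is at most $k/6$. Under ETH, the best exponent valid for all invariants of order $k$ is at least a constant multiple of $k/\log k$.

These results have limits. The constants and powers of $\log n$ grow quickly with $k$. We have not estimated $k_0$, and we have not implemented the algorithms. The reconstruction in sect. 3 is topological, so it does not justify the temporal gauge path integral or the correction factor conjectured in [4].

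Our evaluation makes no use of the planarity of a link diagram, which may allow the constant $1/6$ to be lowered. Removing the logarithm from Theorem 4 would follow from removing it from Marx's theorem, which is a well-known open problem [18].

## Appendix

Table 1 compares the exponents of $n$ at low orders. Table 2 contains the values of (5.2) needed for (5.3), rounded to three decimals.

| Order $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 12 |
|---|---|---|---|---|---|---|---|
| Term by term | 3 | 4 | 5 | 6 | 7 | 8 | 12 |
| Ref. [10] | 2 | 2 | 3 | 3 | 4 | 4 | 6 |
| Theorem 2 | 3/2 | 3/2 | 2 | 5/2 | 3 | 3 | 9/2 |

*Table 1: Exponents for the evaluation of an invariant of order $k$.*

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\rho_{d-1}$ | 0.952 | 0.845 | 0.718 | 0.591 | 0.477 | 0.378 | 0.296 |
| $\cos(d\pi/16)$ | 0.924 | 0.831 | 0.707 | 0.556 | 0.383 | 0.195 | 0 |

*Table 2: The correlation bound for $R=200$.*
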